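\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\mcl}{m_{\mathrm{cl}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Universal forms and the fourth root of the discriminant]{Universal quadratic forms and the fourth root of the discriminant}
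\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least number of variables of a universal quadratic form over a totally real field of fixed degree $d$, discriminant $\Delta$ and regulator $R$. The lower bounds of Kala, Tinkov\'a and Yatsyna reach $\Delta^{1/4}$, while the known constructions use about $\Delta^{1/2}$ variables or more in the same fields. We construct a universal form in $O(R^{1/2}\Delta^{1/4}(\log\Delta)^{d/2})$ variables over every such field, and in $O(\Delta^{1/4+\e})$ variables when $R\le\Delta^{1/(8d)}$. This closes the gap for the simplest cubic fields, where the least rank has exact order $\Delta^{1/4}$, and for real quadratic fields of bounded period. The proof sorts the indecomposable integers by the times at which a compact orbit of the diagonal group meets a cross-section. It then represents each cluster by a root lattice whose rank is the square root of the size of the cluster.
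\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every positive integer is a value of
$$x_1^2+x_2^2+x_3^2+x_4^2 .$$
Over a totally real number field, a definite form with the corresponding property is called universal, and it may need many variables. For instance, let $\omega^2=n\omega+1$ with $n\ge1$ and $n^2+4$ squarefree. The numbers
$$1,\quad 1+\omega,\quad 1+2\omega,\quad\ldots,\quad 1+n\omega$$
are totally positive, and none of them is a sum of two totally positive integers of $\Q(\omega)$. If the cross coefficients of the form are required to be even, these numbers force about $n$ variables, and about $n$ variables suffice \cite{BK18,KT}. If arbitrary integral coefficients are allowed, the same argument forces only about $\sqrt n$ variables. Which of $\sqrt n$ and $n$ is the truth?

The same gap appears in higher degree. For Shanks' simplest cubic field with parameter $a$, Kala and Tinkov\'a \cite{KT} placed the least rank between constant multiples of $a$ and $a^2$. In every degree, Yatsyna \cite{Y26} has recently found fields which need at least a constant times $\Delta^{1/4}$ variables, where $\Delta$ is the discriminant. The general upper bound of Kala and Yatsyna \cite{KY} is $\Delta^{1+o(1)}$.

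We show that the lower bound is the right one in both of these families. More generally, $\Delta^{1/4+\e}$ variables suffice in any degree, provided that the regulator is at most a small power of $\Delta$. We begin with the definitions. A table of notation is given at the end of the paper.

\subsection*{Universal lattices}
Throughout, $K$ is a totally real field of degree $d\ge2$, with ring of integers $\OO$, different $\fd$, discriminant $\Delta$ and regulator $R$. We write $\OO^+$ for the set of totally positive integers. Implied constants depend only on $d$, and on $\e$ where it occurs.

A \emph{quadratic lattice} of rank $r$ is a finitely generated $\OO$-module $L$ spanning an $r$-dimensional quadratic space $(V,Q)$ over $K$, such that $Q(x)\in\OO^+$ for all nonzero $x\in L$. We call it a \emph{form} if $L$ is free. It is \emph{universal} if $Q(L)\supset\OO^+$, and \emph{classical} if $Q(x+y)-Q(x)-Q(y)\in2\OO$ for all $x,y\in L$. An element of $\OO^+$ is \emph{indecomposable} if it is not a sum of two elements of $\OO^+$. We consider three invariants of $K$:
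\begin{enumerate}
\item the least rank $m(K)$ of a universal lattice;
\item the least rank $\mcl(K)$ of a classical universal lattice;
\item the number $\iota(K)$ of indecomposables modulo totally positive units.
\end{enumerate}
All our upper bounds for ranks are achieved by forms, and all our lower bounds hold for lattices.

\subsection*{The height of the diagonal orbit}
We view $K$ inside $\R^d$ through its embeddings, writing $\alpha=(\alpha_1,\ldots,\alpha_d)$, and give $\R^d$ the supremum norm. Put
$$\ft=\{t\in\R^d:t_1+\cdots+t_d=0\},\qquad a_t=\operatorname{diag}(e^{t_1},\ldots,e^{t_d}),$$
and give $\ft$ the measure $dt=dt_1\cdots dt_{d-1}$. The vectors $(\log|u_1|,\ldots,\log|u_d|)$ with $u\in\OO^\times$ form a lattice $\Gamma\subset\ft$, and the torus $\T=\ft/\Gamma$ has volume $R$. We define
\begin{equation}\label{eq:H}
H(t)=\max_{0\ne\xi\in\fd^{-1}}\ \frac{1}{\sqrt\Delta\,\|a_{-t}\xi\|^{d}} .
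\end{equation}
This is a continuous function on $\T$. Since $\fd^{-1}$ has covolume $\Delta^{-1/2}$, Minkowski's theorem gives $H\ge1$.

\subsection*{Main Theorems}
Our first result determines the order of the least rank for the simplest cubic fields \cite{Shanks}.

\begin{thm}\label{thm:cubic}
Let $a\ge1$ be an integer, let $\theta$ be a root of $x^3-ax^2-(a+3)x-1$, and let $K=\Q(\theta)$. If $\OO=\Z[\theta]$, then
$$m(K)\asymp a\asymp\Delta^{1/4}.$$
\end{thm}

The hypothesis holds whenever $a^2+3a+9$ is squarefree. The exponent $1/4$ is not special to this family.

\begin{thm}\label{thm:quarter}
Suppose that $R\le\Delta^{1/(8d)}$. Then for every $\e>0$,
$$m(K)\ll\Delta^{1/4+\e}.$$
Suppose in addition that $\fd$ has a totally positive generator, and that every subfield of $K$ other than $\Q$ has discriminant at least a certain constant $C_d$. Then, as $\Delta\to\infty$,
$$m(K)=\Delta^{1/4+o(1)}\qquad\text{and}\qquad\mcl(K)=\Delta^{1/2+o(1)} .$$
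\end{thm}

Our third result makes no assumption on the field.

\begin{thm}\label{thm:all}
For every totally real field $K$ of degree $d$,
$$m(K)\ll R^{1/2}\Delta^{1/4}(\log\Delta)^{d/2},\qquad \mcl(K)\ll\iota(K)\ll\Delta^{1/2}(\log\Delta)^{d}.$$
\end{thm}

The upper bounds in all three theorems are consequences of the following statement.

\begin{thm}\label{thm:integral}
For every totally real field $K$ of degree $d$,
$$m(K)\ll\int_\T H(t)^{1/2}\,dt,\qquad \mcl(K)\ll\iota(K)\ll\int_\T H(t)\,dt .$$
\end{thm}

\begin{rem}
For the fields of Theorem \ref{thm:cubic}, both $\mcl(K)$ and $\iota(K)$ have order $a^2$ by \cite{KT}. Thus allowing odd cross coefficients can reduce the least rank to its square root, and a universal form can have far fewer variables than there are indecomposables.
\end{rem}

\begin{rem}
We do not determine the order of $m(K)$ when the regulator is large. If the class number is bounded, Theorem \ref{thm:all} gives only $m(K)\le\Delta^{1/2+o(1)}$. Also, we exhibit infinite families satisfying all the hypotheses of Theorem \ref{thm:quarter} only in degrees two and three.
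\end{rem}

\subsection{Key Ingredients}
The usual way to build a universal form is to give each class of indecomposables its own diagonal variables \cite{Kim,BK18,KY}. We replace this by an argument with three ingredients.

The first is a cross-section for the multiparameter flow $a_t$, whose visits by the lattice $\OO$ correspond exactly to the indecomposables. The visits near a time $t$ come from about $H(t)$ lattice points, and at each scale these fill boundedly many generalised arithmetic progressions. No explicit description of the indecomposables is needed. Geometry of numbers has been used to bound the norm of an indecomposable in \cite{KY} and \cite{MPY}. We use a version of such a bound which varies along the orbit.

The second ingredient is the main new one. A root lattice of rank $k$ can have about $k^2$ roots, and this is why the lower bounds of \cite{Y19,KT} lose a square root. We turn this loss into a construction. A progression with $M$ terms is a sum of two sets of size about $\sqrt M$, and we define a form on $A_k\otimes\OO$, with $k\asymp\sqrt M$, whose roots take all $M$ values.

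The third is the estimation of the integrals in Theorem \ref{thm:integral}. Hecke's unfolding turns them into sums over ideals in the class of $\fd$. To bound these sums when $R$ is small, we use the fact that a generator of $K$ has large height, in the manner of Ellenberg and Venkatesh \cite{EV}.

\subsection{Structure of the paper}
Section \ref{sec:cor} gives some corollaries and compares our results with earlier ones. Section \ref{sec:not} fixes notation. Section \ref{sec:cross} introduces the cross-section and Section \ref{sec:root} constructs the forms. They are combined in Section \ref{sec:integral} to prove Theorem \ref{thm:integral}. Section \ref{sec:unfold} estimates the integrals and proves Theorem \ref{thm:all}, and Section \ref{sec:ideals} treats small regulators. Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:final} completes the remaining proofs. Appendix \ref{app} records the facts we need from the geometry of numbers.

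\section{Arithmetic Corollaries and Prior Work}\label{sec:cor}

Blomer and Kala \cite{BK15} showed that the rank of a classical universal form is unbounded over real quadratic fields. We refer to \cite{Kala} for a survey of the work that followed, and to \cite{KKOY} for the recent proof of Kitaoka's conjecture on rank three. The first two corollaries below are proved in Section \ref{sec:final}.

\subsection{Real quadratic fields}
Let $d=2$. The \emph{sail} of $K$ is the boundary of the convex hull of $\OO^+$. Its lattice points are exactly the indecomposables, and each of its edges lies on a line $\Tr(\delta x)=1$ with $\delta\in\fd^{-1}$ totally positive; see \cite{DS} and \cite[\S2]{KM}. Let $\ell_1,\ldots,\ell_s$ be the lattice lengths of the edges modulo squares of units. They are alternate partial quotients of the periodic continued fraction attached to $K$.

\begin{cor}\label{cor:quad}
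For every real quadratic field,
$$\tfrac13\max_i\sqrt{\ell_i}\ \le\ m(K)\ \le\ 80\sum_{i=1}^s\sqrt{\ell_i}.$$
In particular, $\frac13\sqrt n\le m(\Q(\sqrt{n^2+4}))\le80\sqrt n$ if $n^2+4$ is squarefree.
\end{cor}

The lower bound is, up to the constant, that of \cite{KT}. The upper bound of Blomer and Kala \cite{BK18} has order $\sum_i\ell_i$. Corollary \ref{cor:quad} determines the order of $m(K)$ in every family in which $s$ is bounded.

\subsection{Classical lattices}
As a by-product, we obtain the extremal order of the other two invariants, up to logarithms.

\begin{cor}\label{cor:classical}
In every degree $d\ge2$ there are infinitely many totally real fields with
$$\Delta^{1/2}\ll\mcl(K)\ll\iota(K)\ll\Delta^{1/2}(\log\Delta)^d .$$
\end{cor}

For $d=2$ the upper bound is due to Blomer and Kala \cite{BK18}. For the lower bound we use subfields of cyclotomic fields, as in \cite{Y26}.

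\subsection{Comparison with the work of Kala and Yatsyna}
In arbitrary degree, the best earlier bounds that we know of are the following.

\begin{thm}[\cite{KY}]
Every totally real field of degree $d$ has a diagonal universal form of rank $O(\Delta(\log\Delta)^{d-1})$.
\end{thm}

\begin{thm}[\cite{Y26}]\label{thm:Y}
For every $d\ge2$, infinitely many totally real fields of degree $d$ satisfy $m(K)\gg\Delta^{1/4}$.
\end{thm}

Theorem \ref{thm:all} halves the exponent in the first result. Theorem \ref{thm:quarter} shows at once what an improvement of the second would entail.

\begin{cor}
Suppose that, for some $\eta>0$, infinitely many totally real fields of degree $d$ satisfy $m(K)\ge\Delta^{1/4+\eta}$. Then all but finitely many of these fields have $R>\Delta^{1/(8d)}$.
\end{cor}

Fields with such large regulators are expected to be common. However, to our knowledge, no infinite family of fixed degree has been proved to have regulators exceeding a fixed positive power of the discriminant.

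\section{Notations}\label{sec:not}

We write $\Tr$ and $\Nm$ for the trace and the norm, and $[\fa]$ for the class of an ideal $\fa$ in the ordinary class group. A nonzero integral ideal is \emph{primitive} if no rational integer greater than $1$ divides it. There are at most $\tau_d(n)$ ideals of norm $n$, where $\tau_k$ is the $k$-fold divisor function. We use the bound $\tau_k(n)\ll_{k,\e}n^\e$ freely.

For a lattice $\Lambda\subset\R^d$, its successive minima in the supremum norm are $\lambda_1(\Lambda)\le\cdots\le\lambda_d(\Lambda)$. The lattice $a_t\OO$ has covolume $\sqrt\Delta$, and its dual is $a_{-t}\fd^{-1}$. Hence Lemma \ref{lem:gon} gives
\begin{equation}\label{eq:Hminima}
H(t)\asymp\frac{\lambda_d(a_t\OO)^d}{\sqrt\Delta}\asymp\prod_{i=1}^d\frac{\lambda_d(a_t\OO)}{\lambda_i(a_t\OO)} .
\end{equation}

For $\xi\in K^\times$ we let $t(\xi)\in\ft$ be the vector with coordinates $\frac1d\log|\Nm\xi|-\log|\xi_i|$. All coordinates of $a_{t(\xi)}\xi$ have absolute value $|\Nm\xi|^{1/d}$. The map $\xi\mapsto t(\xi)$ is a homomorphism, and it sends the squares of units onto $2\Gamma$.

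\section{The Cross-section}\label{sec:cross}

Let $\mathcal S$ be the set of lattices in $\R^d$ which, for some $\rho>0$, contain the point $(\rho,\ldots,\rho)$ and do not meet the open cube $(0,\rho)^d$.

\begin{lem}\label{lem:visits}
The map $\alpha\mapsto t(\alpha)$ is a bijection from the indecomposables onto $\{t\in\ft:a_t\OO\in\mathcal S\}$. Every indecomposable $\alpha$ satisfies
$$(\Nm\alpha)^{1/d}\le d\,\lambda_d(a_{t(\alpha)}\OO).$$
\end{lem}

\begin{proof}
An element $\alpha\in\OO^+$ is indecomposable exactly when the box $\prod_i(0,\alpha_i)$ contains no point of $\OO$. The matrix $a_{t(\alpha)}$ takes this box to $(0,\rho)^d$ and $\alpha$ to $(\rho,\ldots,\rho)$, where $\rho=(\Nm\alpha)^{1/d}$. A lattice in $\mathcal S$ determines $\rho$, since a smaller diagonal point would lie in the cube. This proves the first assertion.

Every point of $\R^d$ is within $\frac12(\lambda_1+\cdots+\lambda_d)\le\frac d2\lambda_d$ of the lattice, while the centre of the cube is at distance at least $\rho/2$ from it. This proves the second.
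\end{proof}

We sort the visits by means of a net.

\begin{lem}\label{lem:net}
There are points $t^{(1)},\ldots,t^{(J)}\in\ft$, with $J\ll R$, which have the following properties.
\begin{enumerate}
\item For every $\xi\in K^\times$ there are a unit $u$ and an index $j$ with $\|t(u^2\xi)-t^{(j)}\|\le\frac12$.
\item For $0\le\sigma\le1$ we have $\sum_{j}H(t^{(j)})^\sigma\ll\int_\T H(t)^\sigma\,dt$.
\end{enumerate}
\end{lem}

\begin{proof}
Take representatives of a maximal subset of $\ft/2\Gamma$ whose points are at mutual distance at least $\frac12$. Maximality gives (1).

If $u\ne\pm1$ is a unit, then $|\Nm(u^2-1)|\ge1$, so $u_i^2\ge2$ for some $i$. Hence nonzero elements of $2\Gamma$ have norm at least $\log2>\frac12$. The open balls of radius $\frac14$ about the points $t^{(j)}$ therefore embed disjointly in $\ft/2\Gamma$, which covers $\T$ with degree $2^{d-1}$. By \eqref{eq:H} we have $H(t+s)\le e^{d\|s\|}H(t)$, so $H\asymp H(t^{(j)})$ on the $j$-th ball. This gives (2), and the case $\sigma=0$ gives $J\ll R$.
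\end{proof}

\section{Forms on Root Lattices}\label{sec:root}

The aim of this section is the following proposition.

\begin{prop}\label{prop:box}
Let $t\in\ft$ and $r>0$. Write $\lambda_i=\lambda_i(a_t\OO)$, and put
$$E(t,r)=\{\alpha\in\OO:a_t\alpha\in[r,6r]^d\},\qquad \Pi(t,r)=\prod_{i=1}^d\max\Big(1,\frac r{\lambda_i}\Big).$$
Then $\#E(t,r)\ll\Pi(t,r)$, and some form of rank $O(\Pi(t,r)^{1/2})$ represents every element of $E(t,r)$.
\end{prop}

We first construct the basic forms.

\begin{lem}\label{lem:root}
Let $\gamma\in\OO$, and let $P,P'\subset\OO$ be finite nonempty sets such that $\gamma+2p$ is totally positive for all $p\in P\cup P'$. Then some form of rank $\#P+\#P'-1$ represents every element of $\gamma+P+P'$.
\end{lem}

\begin{proof}
Let $p_1,\ldots,p_k$ be the elements of $P$ followed by those of $P'$, so that $k=\#P+\#P'$. The module $L=\{x\in\OO^k:x_1+\cdots+x_k=0\}$ is free of rank $k-1$. On $L$ we have $\sum_ix_i^2=-2\sum_{i<j}x_ix_j$, and hence
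$$Q(x):=\frac12\sum_{i=1}^k(\gamma+2p_i)x_i^2=\sum_{i=1}^kp_ix_i^2-\gamma\sum_{i<j}x_ix_j .$$
The first expression shows that $Q(x)$ is totally positive for $x\ne0$. The second shows that $Q(L)\subset\OO$. If $e_1,\ldots,e_k$ is the standard basis and $i\ne j$, then $Q(e_i-e_j)=\gamma+p_i+p_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:box}]
By Lemma \ref{lem:gon}, there is a $\Z$-basis $b_1,\ldots,b_d$ of $\OO$ with $\|a_tb_i\|\ll\lambda_i$, such that every $\sum_ix_ib_i\in E(t,r)$ has $|x_i|\ll r/\lambda_i$. This gives the bound for $\#E(t,r)$.

Let $\eta>0$ be a small constant depending only on $d$, and put
$$n_i=\max\big(1,\lfloor(\eta r/\lambda_i)^{1/2}\rfloor\big).$$
Then $n_i^2\asymp\max(1,r/\lambda_i)$ and $(n_i^2-1)\lambda_i\le\eta r$. With $y_i$ running over the integers $0\le y_i<n_i$, define
$$P=\Big\{\sum_iy_ib_i\Big\},\qquad P'=\Big\{\sum_in_iy_ib_i\Big\}.$$
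The set $P+P'$ consists of all $\sum_ix_ib_i$ with $0\le x_i<n_i^2$, and it contains both $P$ and $P'$. If $\eta$ is small enough, then
\begin{equation}\label{eq:small}
\|a_tp\|\le\sum_i(n_i^2-1)\|a_tb_i\|\le\frac r4\qquad\text{for all }p\in P+P'.
\end{equation}

The translates $\gamma+P+P'$, with $\gamma\in\sum_i\Z n_i^2b_i$, partition $\OO$. Since points of $E(t,r)$ have $|x_i|\ll n_i^2$, only $O(1)$ of these translates meet $E(t,r)$. Consider one that does. By \eqref{eq:small}, every coordinate of $a_t\gamma$ is at least $3r/4$. So every coordinate of $a_t(\gamma+2p)$ is at least $r/4$, for all $p\in P\cup P'$. Lemma \ref{lem:root} now gives a form of rank less than $2n_1\cdots n_d\ll\Pi(t,r)^{1/2}$ which represents the whole translate. The orthogonal sum of these $O(1)$ forms is the required form.
\end{proof}

\section{Proof of Theorem \ref{thm:integral}}\label{sec:integral}

We pass from the indecomposables to all of $\OO^+$ by the parity argument of Eisenbrand and Shmonin \cite{ES}.

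\begin{lem}\label{lem:universal}
Suppose that a lattice $L$ represents every indecomposable up to the square of a unit. Then the orthogonal sum of $2^{d+2}$ copies of $L$ is universal.
\end{lem}

\begin{proof}
Since $Q(ux)=u^2Q(x)$, the lattice $L$ represents every indecomposable. Let $\alpha\in\OO^+$. There are finitely many ways to write $\alpha=\beta^{(1)}+\cdots+\beta^{(k)}$ with $\beta^{(i)}\in\OO^+$, because the summands lie in a bounded set and have trace at least $1$. Choose one with $k$ maximal and, subject to this, with $\sum_i\Tr\big((\beta^{(i)})^2\big)$ minimal.

By maximality, all summands are indecomposable. If two unequal summands $\beta,\beta'$ were congruent modulo $2\OO$, we could replace both by $(\beta+\beta')/2\in\OO^+$. This would lower the sum of traces by $\frac12\Tr((\beta-\beta')^2)>0$. So the summands take at most $2^d$ distinct values, and $\alpha$ is a sum of at most $2^d$ terms $n\beta$ with $n$ a positive integer and $\beta$ indecomposable. By the four squares theorem, each such term is represented by four copies of $L$.
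\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let $\alpha$ be indecomposable. After multiplying it by the square of a unit, we may assume by Lemma \ref{lem:net} that $\|t(\alpha)-t^{(j)}\|\le\frac12$ for some $j$. Put $\rho=(\Nm\alpha)^{1/d}$ and $\lambda_i=\lambda_i(a_{t^{(j)}}\OO)$. Let $r\in2^{\Z}$ satisfy $r\le e^{-1/2}\rho<2r$. The coordinates of $a_{t^{(j)}}\alpha$ lie between $e^{-1/2}\rho$ and $e^{1/2}\rho$. As $2e<6$, we get $\alpha\in E(t^{(j)},r)$. Moreover,
\begin{equation}\label{eq:range}
\lambda_1/6\le r\le d\lambda_d .
\end{equation}
The left inequality holds because $\alpha\ne0$. The right one follows from Lemma \ref{lem:visits} and the bound $\lambda_d(a_{t(\alpha)}\OO)\le e^{1/2}\lambda_d$.

Thus the sets $E(t^{(j)},r)$, with $1\le j\le J$ and with $r\in2^\Z$ satisfying \eqref{eq:range}, contain every indecomposable up to the square of a unit. For such $r$, equation \eqref{eq:Hminima} gives
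$$\Pi(t^{(j)},r)\ll\frac r{\lambda_1}\prod_{i=2}^d\frac{\lambda_d}{\lambda_i}\ll\frac r{\lambda_d}\,H(t^{(j)}).$$
Summing a geometric series in $r$ and then using Lemma \ref{lem:net}, we obtain
\begin{equation}\label{eq:sum}
\sum_j\sum_r\Pi(t^{(j)},r)^\sigma\ll\sum_jH(t^{(j)})^\sigma\ll\int_\T H(t)^\sigma\,dt\qquad\text{for }\sigma\in\{\tfrac12,1\}.
\end{equation}

Let $L$ be the orthogonal sum of the forms given by Proposition \ref{prop:box} for these pairs $(j,r)$. Its rank is bounded by \eqref{eq:sum} with $\sigma=\frac12$, and Lemma \ref{lem:universal} gives the bound for $m(K)$. The first part of Proposition \ref{prop:box}, together with \eqref{eq:sum} for $\sigma=1$, gives the bound for $\iota(K)$.

Finally, the squares of units have index at most $2^{d-1}$ among the totally positive units. So there is a diagonal form of rank at most $2^{d-1}\iota(K)$ whose coefficients include every indecomposable up to the square of a unit. Diagonal forms are classical, and Lemma \ref{lem:universal} gives $\mcl(K)\ll\iota(K)$.
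\end{proof}

\section{Upper Bound for the Integrals}\label{sec:unfold}

\begin{prop}\label{prop:unfold}
Let $\sigma\in\{\frac12,1\}$ and $Y\ge1$. Then
$$\int_\T H(t)^\sigma\,dt\ll\Delta^{\sigma/2}\Bigg(\frac R{Y^{\sigma}}+\sum_{\substack{\fa\in[\fd]\ \mathrm{primitive}\\ \Nm\fa\le Y}}\frac1{(\Nm\fa)^{\sigma}}\Bigg).$$
For $Y=\sqrt\Delta$ the term $R/Y^\sigma$ can be omitted.
\end{prop}

\begin{proof}
The set on which $H<\sqrt\Delta/Y$ contributes at most $R(\sqrt\Delta/Y)^\sigma$. It is empty when $Y=\sqrt\Delta$, since $H\ge1$.

Suppose that $H(t)\ge\sqrt\Delta/Y$, and let $\xi$ attain the maximum in \eqref{eq:H}. Then $\xi$ is a primitive vector of $\fd^{-1}$, so $\fa=\xi\fd$ is a primitive ideal in $[\fd]$. Since $\|a_{-t}\xi\|^d\ge|\Nm\xi|=\Nm\fa/\Delta$, we have $H(t)\le\sqrt\Delta/\Nm\fa$, and therefore $\Nm\fa\le Y$. We bound $H(t)^\sigma$ by the sum of $(\sqrt\Delta\,\|a_{-t}\xi\|^d)^{-\sigma}$ over all $\xi$ for which $\xi\fd$ is primitive of norm at most $Y$.

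The elements $\xi$ which give one ideal $\fa$ form an orbit of $\OO^\times$, and the map $\OO^\times\to\Gamma$ is two-to-one. So the contribution of $\fa$ to the integral is
$$\int_\T\sum_{u\in\OO^\times}\big(\sqrt\Delta\,\|a_{-t}u\xi\|^d\big)^{-\sigma}dt
=2\int_\ft\big(\sqrt\Delta\,\|a_{-t}\xi\|^d\big)^{-\sigma}dt
=2\Big(\frac{\sqrt\Delta}{\Nm\fa}\Big)^{\sigma}\int_\ft e^{-d\sigma\max_is_i}\,ds,$$
where we substituted $s=-t-t(\xi)$. The last integral converges, because $\max_is_i\ge\|s\|/(d-1)$ on $\ft$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Proposition \ref{prop:unfold} with $\sigma=1$ and $Y=\sqrt\Delta$ gives
$$\int_\T H\,dt\ll\Delta^{1/2}\sum_{n\le\sqrt\Delta}\frac{\tau_d(n)}n\ll\Delta^{1/2}(\log\Delta)^d .$$
By the Cauchy--Schwarz inequality, $\int_\T H^{1/2}\,dt\ll R^{1/2}\Delta^{1/4}(\log\Delta)^{d/2}$. Now apply Theorem \ref{thm:integral}.
\end{proof}

\section{Ideals of Small Norm in a Class}\label{sec:ideals}

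In this section we prove the following estimate.

\begin{prop}\label{prop:ideals}
Suppose that $R\le\Delta^{1/(8d)}$. Then for every ideal class $\CC$ and every $\e>0$,
$$\sum_{\substack{\fa\in\CC\ \mathrm{integral}\\ \Nm\fa\le\Delta^{1/(4d)}}}(\Nm\fa)^{-1/2}\ll\Delta^\e .$$
\end{prop}

We use the inequality of Mahler \cite{Mahler} and Silverman \cite{Silverman}. If $K=\Q(\xi)$ and the nonzero polynomial $c\prod_i(x-\xi_i)$ has integer coefficients, then
\begin{equation}\label{eq:height}
\Delta\le d^d\Big(|c|\prod_{i=1}^d\max(1,|\xi_i|)\Big)^{2d-2}.
\end{equation}

\begin{lem}\label{lem:repel}
Let $\Delta$ be large in terms of $d$. The integral ideals of norm at most $\Delta^{1/(2d)}$ in a given class can be split into $O(R)$ parts with the following property. If $\fa$ and $\fb$ lie in the same part, then $\Nm\fa/\Nm\fb$ is the $k$-th power of a rational number for some $k\ge2$.
\end{lem}

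\begin{proof}
Fix an ideal $\fc$ in the class. By Lemma \ref{lem:net}, each of our ideals can be written as $\fa=\xi_\fa\fc$ with $\|t(\xi_\fa)-t^{(j)}\|\le\frac12$ for some $j$. We split the ideals according to $j$.

Let $\fa,\fb$ lie in the same part, and put $\xi=\xi_\fa/\xi_\fb$. Then $\|t(\xi)\|\le1$, so $|\xi_i|\le e\,(\Nm\fa/\Nm\fb)^{1/d}$ for all $i$. Consequently
$$\Nm\fb\,\prod_i\max(1,|\xi_i|)\ll\max(\Nm\fa,\Nm\fb)\le\Delta^{1/(2d)}.$$
Multiplication by $1$ and by $\xi$ both map $\fb$ into $\OO$. If $M_1,M_2$ are the integer matrices of these maps, then $\Nm\fb\prod_i(x-\xi_i)=\pm\det(xM_1-M_2)$, which lies in $\Z[x]$. If $\xi$ generated $K$, then \eqref{eq:height} would give $\Delta\ll\Delta^{1-1/d}$, which is false for large $\Delta$. Hence $k=[K:\Q(\xi)]\ge2$, and $\Nm\fa/\Nm\fb=|\Nm_{\Q(\xi)/\Q}\,\xi|^k$.
\end{proof}

Let $A(\CC,X)$ be the set of integral ideals in $\CC$ whose norm is squarefree and at most $X$.

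\begin{lem}\label{lem:squarefree}
Suppose that $R\le\Delta^{1/(8d)}$, and let $0<\e<1$. Then $\#A(\CC,X)\ll\Delta^\e X^{1/2}$ for all classes $\CC$ and all $1\le X\le\Delta^{1/(4d)}$.
\end{lem}

\begin{proof}
We may assume that $\Delta$ is large in terms of $d$ and $\e$. Choose $\CC$ and $X$ in the stated range so as to maximise $\kappa=\#A(\CC,X)/X^{1/2}$. The maximum is attained at an integer $X$. Write $A=A(\CC,X)$. If $X\le\Delta^\e$, the trivial bound $\#A\ll X^{3/2}$ gives $\kappa\ll\Delta^\e$. So assume that $X>\Delta^\e$. Let $l$ be the largest integer with $X^l\le\Delta^{1/(2d)}$. Then $2\le l\le1/\e$.

We first show that the norms of most pairs in $A$ are nearly coprime. If $\fb\in A$ and $q\mid\Nm\fb$, then, as $\Nm\fb$ is squarefree, $\fb$ has a divisor $\fq$ of norm $q$, and $\fb\fq^{-1}\in A(\CC[\fq]^{-1},X/q)$. By the maximality of $\kappa$, the number of $\fb\in A$ with $q\mid\Nm\fb$ is at most
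$$\tau_d(q)\,\kappa\,(X/q)^{1/2}=\tau_d(q)\,q^{-1/2}\,\#A .$$
Put $G=\Delta^{\e^3}$. For a fixed $\fa\in A$, the proportion of $\fb\in A$ with $\gcd(\Nm\fa,\Nm\fb)>G$ is therefore at most
$$\sum_{q\mid\Nm\fa,\ q>G}\tau_d(q)q^{-1/2}\le\tau_{d+1}(\Nm\fa)\,G^{-1/2}\ll G^{-1/4}.$$
Call $(\fa_1,\ldots,\fa_l)\in A^l$ \emph{good} if $\gcd(\Nm\fa_i,\Nm\fa_j)\le G$ for all $i\ne j$. Since $\Delta$ is large, at least half of all tuples are good.

We now bound the number of good tuples from above. For a good tuple, write $n=\Nm(\fa_1\cdots\fa_l)=n'n''$, where $n'$ is the product of the primes dividing $n$ exactly once. A prime $p$ which divides exactly $v\ge2$ of the norms $\Nm\fa_i$ contributes $p^v$ to $n''$, and contributes $p^{v(v-1)}$ to $\prod_{i\ne j}\gcd(\Nm\fa_i,\Nm\fa_j)$. Hence $n''\le G^{l^2}$.

The products $\fa_1\cdots\fa_l$ lie in the class $\CC^l$ and have norm at most $\Delta^{1/(2d)}$. Split them as in Lemma \ref{lem:repel}, and in each nonempty part fix one ideal, of norm $n_0$ say. For any good tuple whose product lies in this part, $n/n_0$ is a $k$-th power with $k\ge2$. So every prime which divides $n$ exactly once also divides $n_0$, that is, $n'\mid n_0$. Each part thus accounts for at most $\tau_2(n_0)G^{l^2}$ values of $n$, and each value arises from at most $\tau_{dl}(n)$ tuples. By the divisor bound,
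$$(\#A)^l\ll R\,G^{l^2+1}\le R\,\Delta^{2\e}.$$
The choice of $l$ gives $R\le(\Delta^{1/(2d)})^{1/4}<X^{(l+1)/4}\le X^{l/2}$. As $l\ge2$, we conclude that $\#A\ll\Delta^\e X^{1/2}$, and so $\kappa\ll\Delta^\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ideals}]
Every nonzero integral ideal can be written as $\fb\fc$ with $\Nm\fb$ squarefree and $\Nm\fc$ squarefull. For fixed $\fc$, the ideal $\fb$ lies in a fixed class. Lemma \ref{lem:squarefree} and a dyadic decomposition then show that the sum of $(\Nm\fb)^{-1/2}$ is $O(\Delta^\e\log\Delta)$. There are $O(x^{1/2})$ squarefull integers up to $x$, so by the divisor bound the sum of $(\Nm\fc)^{-1/2}$ is also $O(\Delta^\e\log\Delta)$. Since $\e$ is arbitrary, the proposition follows.
\end{proof}

\section{Lower Bound for the Rank}\label{sec:lower}

The method of this section is due to Yatsyna \cite{Y19} and to Kala and Tinkov\'a \cite{KT}; see also \cite{Y26}. We include the short proofs for completeness.

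\begin{lem}\label{lem:roots}
Let $\delta\in\fd^{-1}$ be totally positive, and let $M$ be the number of $\alpha\in\OO^+$ with $\Tr(\delta\alpha)=1$. Then $m(K)\ge\sqrt{M/2}/d$ and $\mcl(K)\ge M/d$.
\end{lem}

\begin{proof}
Let $L$ be universal of rank $r$. As a $\Z$-module it has rank $dr$, and
$$b(x,y)=\Tr\big(\delta\,(Q(x+y)-Q(x)-Q(y))\big)$$
is an integral positive definite bilinear form on it. By universality, at least $2M$ vectors satisfy $b(x,x)=2$. These vectors form a root system with components of type $A$, $D$ or $E$. Such a system of rank at most $n$ has at most $4n^2$ roots, so $2M\le4(dr)^2$.

If $L$ is classical, then $b/2$ is integral. Its vectors of norm one are pairwise orthogonal up to sign, so $2M\le2dr$.
\end{proof}

\begin{prop}\label{prop:lower}
There is a constant $C_d$ with the following property. If $\fd$ has a totally positive generator, and every subfield of $K$ other than $\Q$ has discriminant at least $C_d$, then $m(K)\gg\Delta^{1/4}$ and $\mcl(K)\gg\Delta^{1/2}$.
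\end{prop}

\begin{proof}
Write $\fd^{-1}=\delta\OO$ with $\delta$ totally positive. The number $M$ of Lemma \ref{lem:roots} counts the points of $\fd^{-1}$ in the simplex $\Sigma=\{x\in\R^d:x_i>0,\ \sum_ix_i=1\}$. It suffices to show that $M\gg\sqrt\Delta$.

Since $1$ is a primitive vector of $\OO$, the trace maps $\fd^{-1}$ onto $\Z$. The elements of trace one therefore form a coset of $\Lambda_0=\fd^{-1}\cap\ft$. In the Euclidean space $\ft$, the lattice $\Lambda_0$ is dual to the orthogonal projection of $\OO$, so it has covolume $\sqrt{d/\Delta}$.

Let $\alpha\in\OO\setminus\Z$, and put $w=\max_i\alpha_i-\min_i\alpha_i$. The discriminant of the minimal polynomial of $\alpha$ is at least $C_d$ and at most $\max(1,w)^{d(d-1)}$. The projection of $\alpha$ has length at least $w/2$. So, for $C_d$ large, the dual of $\Lambda_0$ has no short nonzero vector. By Lemma \ref{lem:gon} in dimension $d-1$, the lattice $\Lambda_0$ then has a fundamental parallelepiped whose diameter is less than half the inradius of $\Sigma$. Its translates by the $M$ points of $\fd^{-1}\cap\Sigma$ cover the ball of half the inradius about the centre of $\Sigma$. Comparing volumes gives $M\gg\sqrt\Delta$.
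\end{proof}

\section{Proofs of Theorems \ref{thm:cubic} and \ref{thm:quarter}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:quarter}]
Take $\sigma=\frac12$ and $Y=\Delta^{1/(4d)}$ in Proposition \ref{prop:unfold}. The hypothesis gives $R/Y^{1/2}\le1$, and Proposition \ref{prop:ideals} bounds the sum over ideals. Hence $\int_\T H^{1/2}\,dt\ll\Delta^{1/4+\e}$, and Theorem \ref{thm:integral} gives the first assertion. The second follows from the first, from Theorem \ref{thm:all} and from Proposition \ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
We may assume that $a$ is large. The polynomial $f=x^3-ax^2-(a+3)x-1$ has discriminant $\Delta=(a^2+3a+9)^2$, and its roots satisfy
$$\theta_1\in(a+1,a+2),\qquad\theta_2\in(-2,-1),\qquad\theta_3\in(-1,0).$$
Since $f(0)=-1$ and $f(-1)=1$, the numbers $\theta$ and $\theta+1$ are units. Their images in $\Gamma$ are $(\log a,0,-\log a)+O(1)$ and $(\log a,-\log a,0)+O(1)$. So they are independent, and $R\ll(\log a)^2$.

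Both $f'(\theta)$ and $\theta(\theta+1)$ have signs $(+,+,-)$, so their product is a totally positive generator of $\fd$. The only subfield of $K$ other than $\Q$ is $K$ itself. Proposition \ref{prop:lower} gives $m(K)\gg a$.

Lemmermeyer and Peth\H{o} \cite{LP} proved that every nonzero $\gamma\in\Z[\theta]$ with $|\Nm\gamma|<2a+3$ is a unit times a rational integer. As $[\fd]$ is the principal class, its only primitive ideal of norm at most $a$ is $\OO$. Theorem \ref{thm:integral} and Proposition \ref{prop:unfold} with $Y=a$ now give
$$m(K)\ll\Delta^{1/4}\big((\log a)^2a^{-1/2}+1\big)\ll a .\qedhere$$
\end{proof}

It remains to prove the two corollaries from Section \ref{sec:cor}.

\begin{proof}[Proof of Corollary \ref{cor:quad}]
An edge of lattice length $\ell$ carries $\ell+1$ lattice points. Lemma \ref{lem:roots} gives $m(K)\ge\sqrt{(\ell+1)/8}\ge\frac13\sqrt\ell$.

Write these points as $\gamma+kb$ with $0\le k\le\ell$, and put $g=\lceil\sqrt{\ell/2}\,\rceil$, so that $g-1\le\ell/2$. With $y$ an integer, let
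$$P=\{yb:0\le y<g\},\qquad P'=\{gyb:0\le gy\le\ell/2\}.$$
For $p\in P\cup P'$ the point $\gamma+2p$ lies on the edge, so it is totally positive. The set $\gamma+P+P'$ contains the points with $k\le\ell/2$. By Lemma \ref{lem:root}, they are represented by a form of rank at most $g+\ell/(2g)\le\sqrt{2\ell}+1$. Doing the same from the other end, we represent the whole edge in at most $5\sqrt\ell$ variables. Summing over the edges and taking $16$ copies, as in Lemma \ref{lem:universal}, gives the upper bound.

Finally, let $n^2+4$ be squarefree and $\omega^2=n\omega+1$, so that $\OO=\Z[\omega]$. The conjugates of $\omega$ have opposite signs, so every $x+y\omega\in\OO^+$ has $x\ge1$. Hence the segment from $1$ to $\omega^2=1+n\omega$ lies on the sail, and its multiples by powers of $\omega^2$ make up the whole sail. Thus $s=1$ and $\ell_1=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
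Let $p\equiv1\pmod{2d}$ be a large prime, and let $K$ be the subfield of $\Q(\zeta_p)$ of degree $d$. It is totally real. The prime $p$ is totally and tamely ramified in $K$, and no other prime ramifies. The norm $\pi$ of $1-\zeta_p$ down to $K$ is totally positive and generates the prime above $p$, so $\fd=\pi^{d-1}\OO$. Every subfield of $K$ other than $\Q$ has discriminant divisible by $p$. The result follows from Proposition \ref{prop:lower} and Theorem \ref{thm:all}.
\end{proof}

\appendix
\section{Successive minima}\label{app}

\begin{lem}\label{lem:gon}
Let $\Lambda\subset\R^n$ be a lattice with successive minima $\lambda_1,\ldots,\lambda_n$ and dual $\Lambda^*$. The following hold, with constants depending only on $n$.
\begin{enumerate}
\item The covolume of $\Lambda$ is $\asymp\lambda_1\cdots\lambda_n$.
\item We have $\lambda_n(\Lambda)\,\lambda_1(\Lambda^*)\asymp1$.
\item There is a basis $v_1,\ldots,v_n$ of $\Lambda$ with $\|v_i\|\ll\lambda_i$, and every $z=\sum_ix_iv_i$ satisfies $|x_i|\ll\|z\|/\lambda_i$.
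\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Minkowski's second theorem. Part (2) and the existence of the basis are theorems of Mahler; see \cite[Chapters V and VIII]{Cassels}. By Cramer's rule, $|x_i|$ is $O(\|z\|\prod_{k\ne i}\|v_k\|)$ divided by the covolume. With (1), this gives the last assertion.
\end{proof}

\section*{Table of Notations}
\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Notation} & \textbf{Meaning}\\
\hline
$K$, $d$ & A totally real field and its degree\\
$\OO$, $\OO^+$ & Its integers and its totally positive integers\\
$\fd$, $\Delta$, $R$ & Its different, discriminant and regulator\\
$m(K)$, $\mcl(K)$ & Least rank of a universal, or classical universal, lattice\\
$\iota(K)$ & Number of indecomposables modulo totally positive units\\
$\ft$, $a_t$ & The trace zero hyperplane and the diagonal flow\\
$\Gamma$, $\T$ & The logarithmic unit lattice and the torus $\ft/\Gamma$\\
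$H(t)$ & The height, defined in \eqref{eq:H}\\
$t(\xi)$ & The time at which the coordinates of $a_t\xi$ have equal size\\
$\mathcal S$, $t^{(j)}$ & The cross-section and the net of Section \ref{sec:cross}\\
$E(t,r)$, $\Pi(t,r)$ & Defined in Proposition \ref{prop:box}\\
\hline
\end{tabular}
\end{center}

\end{document}
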